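\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Optimal rates of periodic approximation]
{Optimal rates in the periodic approximation of Lyapunov exponents for semi-invertible cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
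\keywords{Semi-invertible linear cocycles, Lyapunov exponents, periodic points, rate of approximation}
\subjclass[2020]{Primary: 37H15, 37A20; Secondary: 37D25, 11J13}

\begin{abstract}
We determine how well the Lyapunov exponents of a H\"older semi-invertible cocycle can be approximated on an orbit of period $n$. Over a subshift of finite type the error is $O(n^{-2})$ for a simple exponent of any ergodic measure, and $O(n^{-1-1/r})$ for all $r$ finite exponents of a measure with local product structure. Both rates are optimal. For the whole spectrum of a general ergodic measure there is no rate at all.
\end{abstract}

\maketitle

\section{Introduction}

In a hyperbolic system, periodic orbits sit among the invariant measures much as the rationals sit on the real line, with the period in the role of the denominator. The analogue of the density of the rationals is well understood: ergodic measures and their Lyapunov exponents are limits of periodic ones. About numbers one knows more. By Dirichlet's theorem, every point of $\R^r$ lies within $n^{-1-1/r}$ of a rational point with denominator $n$, for infinitely many $n$. We prove the corresponding statement for Lyapunov exponents (precise formulations are in Section~\ref{sec:statements}).

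\begin{theorem}
For a H\"older cocycle over a subshift of finite type, the $r$ finite Lyapunov exponents of a Gibbs measure are approximated on orbits of period $n$ with error $O(n^{-1-1/r})$. Each finite simple exponent of an arbitrary ergodic measure is approximated with error $O(n^{-2})$. Neither rate can be improved.
\end{theorem}

One would like the first assertion to hold for every ergodic measure. We show that it does not: even for invertible matrices, the error may be forced to decay as slowly as one wishes.

Let us describe the objects involved. Let $f$ be a homeomorphism of a compact metric space $M$, let $\mu$ be an ergodic probability measure, and let $A:M\to M(d,\R)$ be continuous. The products $A^n(x)=A(f^{n-1}x)\cdots A(x)$ form a \emph{semi-invertible cocycle}. By \cite{FLQ10}, there are numbers $\lambda_1>\dots>\lambda_l>\lambda_{l+1}=-\infty$ and, for almost every $x$, a measurable splitting $\R^d=E^1_x\oplus\dots\oplus E^{l+1}_x$ such that $\frac1n\log\norm{A^n(x)v}\to\lambda_i$ for nonzero $v\in E^i_x$. The last space may be trivial. Moreover, $A(x)E^i_x\subset E^i_{fx}$, with equality for $i\le l$.

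Periodic approximation of the exponents was proved by Wang and Sun \cite{WS10} for hyperbolic measures of diffeomorphisms, by Kalinin \cite{Kal11} for invertible H\"older cocycles (see also Dai \cite{Dai10}), and by Backes \cite{Bac17} for semi-invertible ones. It has been extended to operators \cite{KS17,BD19}, to non-uniformly hyperbolic bases \cite{KS18} and to cocycles with continuous holonomies \cite{BLR26}. It fails for merely continuous cocycles \cite{Boc25}. None of these theorems relates the error to the period. The rates that we know of concern extremal values over all measures: superpolynomial approximation holds for maximal ergodic averages \cite{BQ07}, for the joint spectral radius \cite{Mor10}, and for the maximal exponent of certain fiber-bunched cocycles \cite{BG19}. We assume neither extremality nor bunching.

The proofs build on several known ideas. We concatenate orbit segments returning to a Pesin set, as in Katok's horseshoe construction \cite{KH95}. Holonomies on Pesin sets were used by Viana \cite{Via08}. Kalinin and Sadovskaya \cite{KS13} combined the invariance principle \cite{Led86,AV10} with amenable reduction for fiber-bunched cocycles with one exponent. Long runs near periodic orbits were used to adjust Birkhoff sums in \cite{GSX}. Lemma~\ref{lem:short} adapts the method of Bressaud and Quas \cite{BQ07} to a countable alphabet.

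\section{Statements}\label{sec:statements}

From now on $A$ is H\"older continuous. Put $d_i=\dim E^i_x$ and $r=d_1+\dots+d_l$. We assume $r\ge1$, since otherwise there is no finite exponent to approximate. We write $\gamma_1(\mu)\ge\dots\ge\gamma_d(\mu)$ for the exponents counted with multiplicity. If $p=f^np$, then $\mu_p$ is the invariant measure on its orbit and $\gamma_j(p)=\gamma_j(\mu_p)$. We do not require $n$ to be the least period. Thus an error bound that tends to zero and holds for arbitrarily large $n$ gives either infinitely many distinct orbits or an orbit with no error.

Fix a metric for the weak$^*$ topology. A periodic point $p$ is an \emph{$\eps$-approximation} if $\mu_p$ is $\eps$-close to $\mu$ and
\begin{equation}\label{eq:approx}
|\gamma_j(p)-\gamma_j(\mu)|<\eps\quad(j\le r),\qquad \gamma_j(p)<-1/\eps\quad(j>r).
\end{equation}
Let $\bar\lambda_i(p)$ be the mean of $\gamma_j(p)$ over the $d_i$ indices $j$ with $\gamma_j(\mu)=\lambda_i$. For $c\in\R^l$ put
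\[
\cE_c(p)=\sum_{i=1}^l c_i\,(\bar\lambda_i(p)-\lambda_i).
\]
In particular, if $\gamma_j(\mu)$ is finite and simple, then $\gamma_j(p)-\gamma_j(\mu)$ has this form.

The map $f$ has the \emph{Anosov closing property} if there are $C,\vartheta>0$ such that, whenever $d(f^nx,x)$ is small enough, some $p=f^np$ satisfies
\[
d(f^jx,f^jp)\le Ce^{-\vartheta\min\{j,n-j\}}d(f^nx,x)\qquad(0\le j\le n).
\]
Subshifts of finite type are two-sided, are given by a transition matrix on a finite alphabet, and carry the metric $d(x,y)=e^{-\min\{|j|:x_j\ne y_j\}}$. Write $x^-=(x_j)_{j\le0}$ and $x^+=(x_j)_{j\ge0}$. The measure $\mu$ has \emph{local product structure} if its restriction to each cylinder $[i]=\{x_0=i\}$ is equivalent to the product of the distributions of $x^-$ and $x^+$. Markov measures and Gibbs measures of H\"older potentials have this property.

\subsection{Main results}
The first theorem has the hypotheses of \cite[Theorem 2.1]{Bac17}, which asserts \eqref{eq:approx}, and adds a rate to its conclusion.

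\begin{theorem}\label{thm:closing}
Let $f$ have the Anosov closing property and let $\mu$ be ergodic. For every $c\in\R^l$ and $\eps>0$ there are arbitrarily large $n$ and $\eps$-approximations $p=f^np$ with $|\cE_c(p)|<\eps/n$.
\end{theorem}

\begin{theorem}\label{thm:one}
Let $f$ be a subshift of finite type and let $\mu$ be ergodic. For every $c\in\R^l$ and $\eps>0$ there is $C>0$ such that, for arbitrarily large $n$, some $\eps$-approximation $p=f^np$ satisfies
\[
|\cE_c(p)|\le Cn^{-2}.
\]
\end{theorem}

\begin{theorem}\label{thm:all}
Let $f$ be a subshift of finite type and let $\mu$ be ergodic with local product structure. For every $\eps>0$ there is $C>0$ such that, for arbitrarily large $n$, some $\eps$-approximation $p=f^np$ satisfies
\[
|\gamma_j(p)-\gamma_j(\mu)|\le Cn^{-1-1/r}\qquad\text{for all }j=1,\dots,r.
\]
\end{theorem}

The exponents in Theorem~\ref{thm:all} may have any multiplicities. The constants in the last two theorems are not effective and may depend on $\eps$.

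\begin{corollary}
Let $f$ be the restriction of an Axiom A diffeomorphism to a basic set. Then the conclusion of Theorem~\ref{thm:one} holds for every ergodic measure, and that of Theorem~\ref{thm:all} holds for every equilibrium state of a H\"older potential.
\end{corollary}

\begin{proof}
A Markov partition presents $f$ as a H\"older factor of a subshift of finite type. Ergodic measures lift to ergodic measures, and equilibrium states lift to Gibbs measures \cite{Bow75}. Apply the theorems to the lifted cocycle and project the periodic points.
\end{proof}

\subsection{Optimality}
The first two examples show that none of the three rates can be improved.

\begin{example}
Choose a badly approximable vector $(\beta_1,\dots,\beta_r)$ with positive coordinates of sum less than $1$ (see \cite{Sch80}). Let $\mu$ be the Bernoulli measure on $\{0,\dots,r\}^\Z$ giving mass $\beta_i$ to the symbol $i\ge1$. Let $A(x)$ be diagonal with entries $\exp(2i+1_{[i]}(x))$, $1\le i\le r$. The exponents of $\mu$ are $2i+\beta_i$, and those of $p=f^np$ are $2i+k_i/n$ with $k_i\in\Z$. Hence $\max_j|\gamma_j(p)-\gamma_j(\mu)|\ge \mathrm{const}\cdot n^{-1-1/r}$ for all $n$. Taking $r=1$ shows that Theorem~\ref{thm:one} is optimal as well.
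\end{example}

\begin{example}
Let $\psi(n)>0$ tend to zero. For a $2$-adic integer $t\in\Z_2$ of valuation $v$, put $|t|=2^{-v}+\sup_{n\ge2^v}\psi(n)$, and put $|0|=0$. Let $f$ be the shift on $\Z_2^\Z$ with the metric $\sup_j2^{-|j|}|x_j-y_j|$. By the ultrametric inequality, extending $x_0\dots x_{n-1}$ periodically gives the Anosov closing property. Let $\mu$ be the image of Haar measure under $t\mapsto(t+j)_{j\in\Z}$, and let $A(x)=\exp|x_1-x_0-1|$. Then $\gamma_1(\mu)=0$. If $p=f^np$, the terms $p_{j+1}-p_j-1$, $0\le j<n$, add up to $-n$, so one of them has size at least $\psi(n)$. Thus $\gamma_1(p)\ge\psi(n)/n$, and Theorem~\ref{thm:closing} is optimal.
\end{example}

The next two examples use a counter that can be read from short blocks. For $i=2^k+s\ge8$ with $0\le s<2^k$, let $\Pi_i\subset\Z_2$ be the class of $2^k+2^{k+1}s$ modulo $2^{2k+1}$. These classes are disjoint, and the modulus of $\Pi_i$ is at most $\min\{2i^2,2^i\}$. Put $\xi(t)=(t\bmod2^8,\beta(t))$. Here $\beta(t)$ is the coefficient of $2^i$ in $t$ if $t\in\Pi_i$, and $\beta(t)=0$ if $t$ lies in no $\Pi_i$.

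For any sequence $x$ in the finite alphabet $(\Z/2^8\Z)\times\{0,1\}$, define $\Theta(x)\in\Z_2$ digit by digit. Its residue modulo $2^8$ is the first component of $x_0$. Given its residue modulo $2^i$, take the least $j\ge0$ with $\Theta(x)+j\in\Pi_i$. Choose the next digit so that the coefficient of $2^i$ in $\Theta(x)+j$ is the second component of $x_j$. Then $\Theta(x)\bmod2^b$ depends only on the $x_j$ with $0\le j<2b^2$. Also, $\Theta(x)=t$ if $x_j=\xi(t+j)$ for all $j\ge0$.

\begin{example}\label{ex:norate}
\emph{For every $\psi(n)\to0$ there are a Lipschitz $GL(4,\R)$-cocycle over a full shift and an ergodic measure with all exponents zero such that $\gamma_1(p)\ge\psi(n)$ for all large $n$ and all $p=f^np$.}

Let $S\subset\N$ be infinite and put $a_k=2^{-\#(S\cap[0,k))}$, so that $2^{-k}\le a_k\to0$. For an integer $t\ge0$, let $\varsigma(t)=\pm1$ according to whether the number of $g\in S$ for which the coefficient of $4^g$ in $t$ equals $3$ is even or odd. The sum of $\varsigma$ over any $4$-adic interval of length $4^k$ is $\pm a_k4^k$. Let $X$ be the subshift of sequences all of whose blocks occur in $(\xi(t),\varsigma(t))_{t\ge0}$, and let $\mu$ be any ergodic measure on $X$. On the ambient full shift, let $\varsigma(x)$ be the sign in $x_0$, let $c(x)=d(x,X)$, and put
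\[
A=\begin{pmatrix}e^c&0&0&c\\1&e^\varsigma&0&0\\0&1&e^{-\varsigma}&0\\0&0&1&1\end{pmatrix},\qquad\det A=e^c-c>0.
\]
On $X$ this matrix is triangular, and $\int\varsigma\,d\mu=0$. So all exponents of $\mu$ vanish.

Let $p=f^np$ and fix a large $k_0$, independent of $p$. A $4$-adic interval of length $4^{k+1}$, $k\ge k_0$, has \emph{order} $k$. It is \emph{clean} if $c(f^ip)<e^{-8k^2}$ for all $i$ in it. Along a clean interval, $\Theta(f^ip)\bmod4^k$ increases by one at each step. Hence $4^k\le n$. The ratio $\varsigma(t+1)/\varsigma(t)$ depends only on $t\bmod4^k$, unless $t\equiv-1$. So a clean interval contains $4^k$ consecutive times over which the signs add up to $\pm a_k4^k$.

Since $A$ is nonnegative, $\norm{A^T(p)}$ is at least the product of the entries along any path of length $T$ through the states $1,2,3,4$. If the unclean intervals of order $k_0$ have density at least $1/2$, staying in state $1$ gives a positive lower bound for $\gamma_1(p)$ that depends only on $k_0$.

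Otherwise, take the parents of the maximal clean intervals and keep the maximal parents. They are disjoint and have density at least $1/2$. Each such $I$ has a clean child of some order $k$, and contains a time at which $c\ge e^{-8(k+1)^2}$. On one side of this time, $I$ contains an interval over which the sum of the signs has modulus at least $(a_k4^k-1)/2$. Keep only those $I$ for which this happens on the more frequent side. They have density at least $1/4$, and the chosen intervals now alternate with the chosen times.

Go round the cycle $1\to2\to3\to4\to1$ repeatedly. Spend each chosen interval in state $2$ or $3$, according to the sign of its sum, using three of its steps for transitions. Pass from $4$ to $1$ at each chosen time, and wait in state $1$ or $4$ in between. Each $I$ contributes at least
\[
(a_k4^k-1)/2-3-8(k+1)^2\ge a_k|I|/64
\]
to the logarithm of the product. Therefore $\gamma_1(p)\ge a_{\lfloor\log_4n\rfloor}/256$. It remains to take $S$ sparse enough.
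\end{example}

So local product structure cannot be dropped from Theorem~\ref{thm:all}, and the means in Theorem~\ref{thm:one} cannot be replaced by individual exponents. The last example shows that simplicity of the spectrum does not restore a polynomial rate.

\begin{example}
Let $\mu$ be the image of Haar measure under $t\mapsto(\xi(t+j))_{j\in\Z}$, and let $X$ be its support in the full shift. Put $b_1=8$, $b_{k+1}=b_k^3$ and $N_k=2^{b_k}$. Define $\phi_3(x)=d(x,X)$ and
\[
\phi_j(x)=\sum_{k\ge1,\ k\equiv j\ (\mathrm{mod}\ 3)}2^{-k}\bigl(1-N_k1_{\{N_k\mid\Theta(x)\}}\bigr)\in[-\infty,1],\qquad j=0,1,2.
\]
Let $A$ be diagonal with entries $e^{10j+\phi_j}$. Its exponents are $0,10,20,30$. Suppose $x$ and $y$ agree on $[0,2b_k^2)$ and $j\le2$. Then $e^{\phi_j(x)}$ and $e^{\phi_j(y)}$ are either equal or both at most $\exp(1-2^{-k}N_{k-2})$. For large $k$ this is less than $\exp(-2b_{k+1}^2)$, so $A$ is Lipschitz. We claim that for all large $n$ and all $p=f^np$,
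\[
\max_j|\gamma_j(p)-\gamma_j(\mu)|\ge\exp\bigl(-3(\log_2n)^{2/3}\bigr).
\]
Put $s_j=\int\phi_j\,d\mu_p\le1$. If all the errors are less than $1$, they are the numbers $s_j$. So it suffices to bound $\max|s_j|$ from below.

Let $N_m\le n<N_{m+1}$, and take $j\le2$ with $j\equiv m+2\pmod3$. Let $J_k$ count the $i\in[0,n)$ with $N_k\mid\Theta(f^ip)$. If $J_{m+2}>0$, then $s_j<-1$. Otherwise, let $D$ count the $i\in[0,n)$ with $\Theta(f^{i+1}p)\not\equiv\Theta(f^ip)+1\pmod{N_{m-1}}$. Cutting the orbit at these times gives $|n-N_kJ_k|\le DN_k$ for $k\le m-1$. Hence
\[
s_j\ge2^{-m-2}-DN_{m-1}/n,\qquad s_3\ge e^{-2b_{m-1}^2}D/n.
\]
One of these is at least $\exp(-3b_{m-1}^2)$. The claim follows because $b_{m-1}^3\le\log_2n$.
\end{example}

We do not know whether such an example with simple spectrum can be made invertible.

\section{Lyapunov charts}

\subsection{Block diagonalization}
Let $\theta$ be the H\"older exponent of $A$, multiplied by $\vartheta$ in the setting of Theorem~\ref{thm:closing}. Let $10\kappa$ be the least of $1$, $\theta$ and the gaps $\lambda_i-\lambda_{i+1}$. Given $\eps$, fix $\delta>0$ with $\delta<\kappa/100$, $2\delta<\eps$ and $-1/(2\delta)<\lambda_l-2$. Blocks of matrices refer to the splitting $\R^d=\R^{d_1}\oplus\dots\oplus\R^{d_{l+1}}$. A block diagonal matrix $D$ is \emph{$\delta$-regular} if the singular values of its block $D^i$ lie in $[e^{\lambda_i-\delta},e^{\lambda_i+\delta}]$ for $i\le l$, and $\norm{D^{l+1}}\le e^{-1/\delta}$.

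We use the Lyapunov norm of \cite[Section 3]{Bac17} (see also \cite[Section 3]{BD19}) in the following form, obtained by choosing orthonormal bases. There are an invariant set $\Reg$ of full measure and measurable maps $P:\Reg\to GL(d,\R)$ and $K:\Reg\to[1,\infty)$ such that
\begin{equation}\label{eq:chart}
\norm{P(x)^{\pm1}}\le K(x),\qquad e^{-\delta}\le K(fx)/K(x)\le e^\delta,\qquad P(x)\R^{d_i}=E^i_x,
\end{equation}
and $D(x)=P(fx)^{-1}A(x)P(x)$ is $\delta$-regular.

Put $E_x=E^1_x\oplus\dots\oplus E^l_x$. Let $\hat A(x):E_x\to E_{fx}$ be the isomorphism equal to $e^{-\lambda_i}A(x)$ on $E^i_x$. Charts exist for arbitrarily small $\delta$, so we may assume that
\begin{equation}\label{eq:zero}
\log\norm{\hat A^n(x)^{\pm1}}=o(|n|)\qquad(x\in\Reg,\ n\to\pm\infty).
\end{equation}
We also assume that the orbits of points of $\Reg$ equidistribute for $\mu$. Applying $P^{-1}$ gives the following fact.

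\begin{itemize}
\item[$(*)$] Let $x\in\Reg$, $i\le l$ and $v_{j+1}=A(f^jx)v_j$. If $\norm{v_j}=O(e^{\lambda_ij+3\delta|j|})$ along a sequence $j\to+\infty$, the $v_j$ have no component in $E^b$ for $b<i$. If this bound holds along a sequence $j\to-\infty$, they have no component in $E^b$ for $b>i$.
\end{itemize}

Fix a compact set $G_0\subset\Reg$ of positive measure on which $P$ is continuous and $K$ is bounded. Constants $C$ may depend on $\delta$ and $G_0$. Let $\mathcal M_\rho$ be the set of matrices within $\rho$ of a $\delta$-regular matrix.

\begin{lemma}\label{lem:diag}
There is $\rho_0>0$ such that each sequence $F\in\mathcal M_{\rho_0}^\Z$ determines, in a way that commutes with the shift, matrices $T_j$ and $2\delta$-regular matrices $\Delta_j$ with $F_jT_j=T_{j+1}\Delta_j$. The diagonal blocks of $T_j-\Id$ vanish. If $F\in\mathcal M_\rho^\Z$ with $0\le\rho\le\rho_0$, then $\norm{T_j-\Id}+\norm{\Delta_j-F_j}\le C\rho$. For two sequences $F$ and $F'$,
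\begin{equation}\label{eq:dep}
\norm{T_j-T_j'}+\norm{\Delta_j-\Delta_j'}\le C\sup_ke^{-2\kappa|k-j|}\norm{F_k-F'_k}.
\end{equation}
\end{lemma}

\begin{proof}
Split $F_j=D_j+N_j$ into its block diagonal and off-diagonal parts, and write $T_j=\Id+Y_j$. The required identity is equivalent to $\Delta_j=D_j+\mathrm{diag}(N_jY_j)$ together with
\[
D_jY_j-Y_{j+1}D_j=R_j,\qquad R_j:=Y_{j+1}\,\mathrm{diag}(N_jY_j)-N_j-\mathrm{off}(N_jY_j).
\]
Write the $(a,b)$ block of this equation as
\begin{align*}
Y_j^{ab}&=(D_j^a)^{-1}(Y_{j+1}^{ab}D_j^b+R_j^{ab})&&(a<b),\\
Y_{j+1}^{ab}&=(D_j^aY_j^{ab}-R_j^{ab})(D_j^b)^{-1}&&(a>b).
\end{align*}
The last block of $D_j$ is never inverted. Use the norm $\sup_{j,a,b}\norm{Y_j^{ab}}$. For small $\rho_0$, the right-hand sides define a contraction of the unit ball with ratio $e^{-5\kappa}$, which moves $0$ by $O(\rho)$. Its fixed point gives $T$ and $\Delta$. Each equation involves only neighbouring indices, so
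\[
\norm{Y_j-Y_j'}\le e^{-5\kappa}\max_{|k-j|\le1}\norm{Y_k-Y'_k}+C\max_{|k-j|\le1}\norm{F_k-F'_k}.
\]
Multiplying by $e^{-2\kappa|j-j_0|}$ and taking the supremum over $j$ gives \eqref{eq:dep} at $j_0$.
\end{proof}

Suppose $p=f^np$ and $F_j=P_{j+1}^{-1}A(f^jp)P_j\in\mathcal M_{\rho_0}$, where the invertible matrices $P_j$ have period $n$. Then $A^n(p)$ is conjugate to $\Delta_{n-1}\cdots\Delta_0$. Hence $p$ satisfies \eqref{eq:approx}, and the $i$th block of this product accounts for the $\gamma_j(p)$ with $\gamma_j(\mu)=\lambda_i$.

\subsection{Loops}\label{sec:loops}
In the rest of this section $f$ is a subshift of finite type. Almost every $a\in G_0$ is a density point of $G_0$ and, for every cylinder $U\ni a$, visits $G_0\cap U$ infinitely often in both time directions. Fix such a point. For large $m$ put
\[
U=\{x:x_j=a_j\text{ for }|j|\le m\},\qquad G=G_0\cap U,
\]
so that $\mu(G)>\mu(U)/2$. The constants in this section do not depend on $m$.

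A \emph{loop} is a word $w=x_0\dots x_{n-1}$, where $x\in G$ has first return time $n$ to $G$. For each loop fix one such point $x^w$. Let $\Omega$ be the space of bi-infinite sequences of loops, with shift $\sigma$, and let $\tau(\omega)$ be the length of $\omega_0$. Let $\pi\omega$ be the concatenation of the $\omega_j$, with $\omega_0$ starting at time $0$. The times at which loops start are called \emph{junctions}. Induction on $k\le m$ shows that every junction is surrounded by the block $a_{-k}\dots a_k$. Therefore $\pi\omega\in M$. Moreover, if a loop $w$ occupies $[t,t+n)$, then $f^t\pi\omega$ agrees with $x^w$ on $[-m,n+m]$.

A \emph{circuit} is a nonempty finite sequence $w$ of loops. We write $|w|$ for its total length and put $p_w=\pi(w^\infty)$. Recording returns to $G$ defines, almost everywhere, a map $\iota:G\to\Omega$ with $\pi\iota(x)=x$. The image $\nu$ of the normalized measure on $G$ is $\sigma$-ergodic, and $\bar\tau=\int\tau\,d\nu<\infty$. Put $o=\iota(a)$. We write $[\omega,\omega']$ for the sequence with the past of $\omega$ (indices $j<0$) and the future of $\omega'$ (indices $j\ge0$).

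Given $\omega$, put $P_j=P(a)$ at junctions. Put $P_j=P(f^{j-t}x^w)$ at the other times of a loop $w$ starting at $t$. Let
\[
F_j(\omega)=P_{j+1}^{-1}A(f^j\pi\omega)P_j.
\]
By \eqref{eq:chart}, $\norm{P_j^{\pm1}}\le Ce^{\delta e_j}$, where $e_j$ is the distance from $j$ to the nearest junction. Since $\theta>2\delta$ and $P$ is continuous on $G_0$, we get $\norm{F_j(\omega)-D(f^{j-t}x^w)}\le\rho$, where $\rho\to0$ as $m\to\infty$. So Lemma~\ref{lem:diag} applies. Suppose $\omega$ and $\omega'$ have the same loops on a time interval $[t_1,t_2]$, possibly unbounded. For $t_1\le j<t_2$, the matrices $F_j$ then differ by at most $Ce^{-(\theta-2\delta)\min\{j-t_1,t_2-j\}}$. Therefore
\begin{equation}\label{eq:close}
\norm{T_j(\omega)-T_j(\omega')}+\norm{\Delta_j(\omega)-\Delta_j(\omega')}\le C\min\bigl\{\rho,\ e^{-2\kappa\min\{j-t_1,t_2-j\}}\bigr\}.
\end{equation}
We call $\omega$ and $\omega'$ \emph{$t$-close} if such an interval contains $[-t,t]$.

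Let $\hat\Delta_j=\bigoplus_{i\le l}e^{-\lambda_i}\Delta_j^i$, so that $\norm{\hat\Delta_j^{\pm1}}\le e^{2\delta}$. Define
\[
B(\omega)=\hat\Delta_{\tau(\omega)-1}\cdots\hat\Delta_0\in\prod_{i\le l}GL(d_i,\R),\qquad Q(\omega)=P(a)T_0(\omega)|_{\R^r}.
\]
Every $p_w$ satisfies \eqref{eq:approx}. If $w$ has $k$ loops, the logarithms of the moduli of the eigenvalues of $B^k(w^\infty)$ are, block by block, the numbers
\begin{equation}\label{eq:eigen}
|w|\,(\gamma_j(p_w)-\gamma_j(\mu)),\qquad j\le r.
\end{equation}
If $x=\pi\omega\in\Reg$, then $(*)$, applied along the junctions, gives $Q(\omega)\R^{d_i}=E^i_x$. In that case $\hat A^{\tau(\omega)}(x)Q(\omega)=Q(\sigma\omega)B(\omega)$. In particular $T_0(o)$ preserves $\R^{d_i}$ for $i\le l$, and so $Q(o)=P(a)|_{\R^r}$.

\subsection{Holonomies}
For $\omega,\omega'$ with the same future, respectively the same past, put
\[
H^s_{\omega,\omega'}=\lim_{k\to\infty}B^k(\omega')^{-1}B^k(\omega),\qquad H^u_{\omega,\omega'}=\lim_{k\to\infty}B^k(\sigma^{-k}\omega')B^k(\sigma^{-k}\omega)^{-1}.
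\]

\begin{lemma}\label{lem:hol}
These limits exist, and $\norm{H_{\omega,\omega'}-\Id}\le C\rho^{1/2}$. If $\omega,\omega'$ are $t$-close, then $\norm{H_{\omega,\omega'}-\Id}\le Ce^{-2\kappa t}$. Replacing $\omega,\omega'$ by $t$-close sequences, again with a common future or past, changes $H_{\omega,\omega'}$ by at most $Ce^{-\kappa t/2}$.
\end{lemma}

\begin{proof}
We treat $H^s$; the other case is symmetric. Put $H_n=(\hat\Delta'_{n-1}\cdots\hat\Delta'_0)^{-1}\hat\Delta_{n-1}\cdots\hat\Delta_0$. Then $\norm{H_{n+1}-H_n}\le Ce^{4\delta n}\norm{\Delta_n-\Delta'_n}$. By \eqref{eq:close}, the last norm is at most $C\rho^{1/2}e^{-\kappa n}$, and at most $Ce^{-2\kappa(n+t)}$ in the $t$-close case. This proves the first two assertions. For the third, take $n=\lceil t/2\rceil$. The limit is within $Ce^{-\kappa n}$ of $H_n$, and the replacement changes $H_n$ by at most $Cne^{4\delta n}e^{-\kappa t}$.
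\end{proof}

Suppose $\omega$ and $\omega'$ begin with the same $k$ loops, and put $\omega''=[\omega',\omega]$. The definitions give
\begin{equation}\label{eq:compare}
B^k(\omega')=H^u_{\sigma^k\omega'',\sigma^k\omega'}H^s_{\sigma^k\omega,\sigma^k\omega''}\,B^k(\omega)\,H^s_{\omega'',\omega}H^u_{\omega',\omega''}.
\end{equation}
Let $x\in G$ be typical, let $0\le t<t'$ be times at which it visits $G$, and let $g$ be the circuit read between them. By \eqref{eq:zero}, \eqref{eq:eigen} and \eqref{eq:compare},
\begin{equation}\label{eq:generic}
|g|\max_{j\le r}|\gamma_j(p_g)-\gamma_j(\mu)|=o(t')\qquad(t'\to\infty),
\end{equation}
uniformly in $t$.

We also need holonomies between arbitrary points of $\Reg$.

\begin{lemma}\label{lem:reghol}
Let $x,y\in\Reg$ with $x^+=y^+$. There is a unique linear map $\cH^s_{x,y}:E_x\to E_y$, sending each $E^i_x$ to $E^i_y$, such that
\[
\norm{\hat A^j(y)\cH^s_{x,y}v-\hat A^j(x)v}=O(e^{-\kappa j})\quad\text{as }j\to+\infty,\text{ for all }v\in E_x.
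\]
These maps depend measurably on $(x,y)$ and satisfy
\begin{gather*}
\cH^s_{y,z}\cH^s_{x,y}=\cH^s_{x,z},\qquad \cH^s_{fx,fy}\hat A(x)=\hat A(y)\cH^s_{x,y},\\
\log\norm{\cH^s_{x,y}}\le C(1+\log K(x)+\log K(y)).
\end{gather*}
If $x=\pi\omega$ and $y=\pi\omega'$, where $\omega,\omega'$ have the same future, then $\cH^s_{x,y}Q(\omega)=Q(\omega')H^s_{\omega,\omega'}$. The analogous statements hold for maps $\cH^u_{x,y}$ when $x^-=y^-$, with time reversed.
\end{lemma}

\begin{proof}
By \eqref{eq:zero}, no nonzero vector of $E_y$ decays exponentially under $\hat A$, even along a subsequence. This gives uniqueness and the two identities. It also gives the relation with $H^s$, because Lemma~\ref{lem:hol} and \eqref{eq:close} show that $Q(\omega')H^s_{\omega,\omega'}Q(\omega)^{-1}$ has the defining property along the junctions.

For existence, put $F_j=D(f^jx)$. There is $j_0\le C(1+\log K(x))$ such that the matrices $F'_j=P(f^{j+1}x)^{-1}A(f^jy)P(f^jx)$ satisfy
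\[
\norm{F_j'-F_j}\le\rho_0e^{-2\kappa(j-j_0)}\qquad(j\ge j_0).
\]
Put $F'_j=F_j$ for $j<j_0$. By \eqref{eq:dep}, both $T'_j-\Id$ and $\Delta'_j-F_j$ are $O(e^{-2\kappa(j-j_0)})$. As in Lemma~\ref{lem:hol}, on each block $i\le l$ the limit
\[
R_j=\lim_{n\to\infty}(\Delta'_{n-1}\cdots\Delta'_j)^{-1}F_{n-1}\cdots F_j=\Id+O(e^{-2\kappa(j-j_0)})
\]
exists. Given $v\in E^i_x$, put $v_j=P(f^jx)T'_jR_jP(f^jx)^{-1}A^j(x)v$ for $j\ge j_0$. Then $v_{j+1}=A(f^jy)v_j$ and $\norm{v_j-A^j(x)v}=O(e^{(\lambda_i-\kappa)j})$. By $(*)$, the $v_j$ have no component in $E^b$ for $b<i$. Their components with $b>i$ are $O(e^{(\lambda_i-\kappa)j})$. Define $\cH^s_{x,y}v\in E^i_y$ as the preimage under $A^{j_0}(y)$ of the $E^i$-component of $v_{j_0}$. The norm bound follows from \eqref{eq:chart} and the bound on $j_0$.

If $x^-=y^-$, the same construction gives an orbit $(v_j)_{j\le-j_0}$ over $y$. Now its components with $b>i$ vanish by $(*)$, and those with $b<i$ are negligible as $j\to-\infty$. Push the $E^i$-component forward to time $0$.
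\end{proof}

\section{Proof of the main results}

\subsection{Approximation under the closing property}
We prove Theorem~\ref{thm:closing}. The function
\[
\phi(x)=\sum_{i\le l}c_i\bigl(d_i^{-1}\log|\det D^i(x)|-\lambda_i\bigr)
\]
is bounded, and has integral zero by \eqref{eq:zero}. Let $G\subset G_0$ have positive measure and small diameter. By Atkinson's recurrence theorem \cite{Atk76}, almost every $x\in G$ has arbitrarily large $n$ with $f^nx\in G$ and $|\sum_{j<n}\phi(f^jx)|<\eps/2$. Let $p=f^np$ be given by the closing property. For large $n$, the measure $\mu_p$ is $\eps$-close to $\mu$.

Extend $P_j=P(f^jx)$ and $F'_j=D(f^jx)$, $0\le j<n$, periodically, and put $F_j=P_{j+1}^{-1}A(f^jp)P_j$. By \eqref{eq:chart} and the continuity of $P$ on $G_0$,
\[
\norm{F_j-F'_j}\le\rho\, e^{-2\kappa\,\mathrm{dist}(j,n\Z)},
\]
where $\rho\to0$ with the diameter of $G$. By \eqref{eq:dep}, the same bound holds for $\Delta_j-F'_j$ up to a constant factor. So $p$ is an $\eps$-approximation, and taking determinants of the blocks gives
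\[
\Bigl|n\,\cE_c(p)-\sum_{j<n}\phi(f^jx)\Bigr|\le C\rho.
\]
Choose $G$ so that $C\rho<\eps/2$. \qed

\subsection{Approximation of Birkhoff sums}
The next lemma is the source of the exponent $1+1/r$. For locally constant functions it reduces to Dirichlet's theorem. In general each junction between two words creates an error, and separating the words by long buffers would cost a logarithmic factor. We show that when such errors persist at all scales, they can themselves be used as corrections.

\begin{lemma}\label{lem:dirichlet}
Let $s\ge1$ and let $\varphi:\{0,\dots,s\}^\Z\to\R^s$ be H\"older. For a word $w$, let $\Phi(w)$ be the sum of $\varphi$ over $|w|$ consecutive shifts of $w^\infty$. Suppose $0$ is interior to the convex hull of $\Phi(0),\dots,\Phi(s)$. Then there are $C>0$ and arbitrarily long words with $|\Phi(w)|\le C|w|^{-1/s}$.
\end{lemma}

\begin{proof}
It suffices to find a sequence of words along which $\Phi(w)\to0$ and $|w|\,|\Phi(w)|^s$ is bounded. Indeed, either their lengths tend to infinity, or one of them has $\Phi(w)=0$ and we take its powers.

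Say $\varphi$ varies by $O(e^{-2\beta k})$ on central cylinders of radius $k$. Put
\[
\Psi(w)=|w|\Phi(0)+\sum_{j\in\Z}\bigl(\varphi(\sigma^j(0^\infty.w0^\infty))-\Phi(0)\bigr).
\]
Then $\Psi(w0^k)=\Psi(w)+k\Phi(0)$ and $\Psi(w^k)=k\Phi(w)+O(1)$. Cutting at the middle of each buffer $0^N$ gives
\begin{equation}\label{eq:add}
\Phi(w_10^N\cdots w_J0^N)=\sum_{i=1}^J\bigl(\Psi(w_i)+N\Phi(0)\bigr)+O(Je^{-\beta N}).
\end{equation}
We call the sum on the right the \emph{value} of the word. Consider the interaction
\[
\mathcal I_k(u,v)=\Psi(u0^kv)-\Psi(u)-\Psi(v)-k\Phi(0).
\]
Place the buffer $0^k$ at $[0,k)$. Then $\mathcal I_k$ is a sum over $j\in\Z$ of second differences of $\varphi\circ\sigma^j$, obtained by replacing $u$, $v$ or both by zeros. The $j$th term is $O(e^{-2\beta\max\{j,k-j\}})$. Hence $\mathcal I_k=O(e^{-\beta k})$. Also, keeping only the last $h$ letters of $u$ and the first $h$ letters of $v$ changes $\mathcal I_k$ by $O(he^{-\beta h})$, as one sees by separating $|j|\le h/2$ from $|j|>h/2$.

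\emph{Case 1: $\mathcal I_N$ vanishes identically for some $N$.} Since $\Phi(w)=\lim\Psi(w^k)/k$, formula \eqref{eq:add} is then exact for this $N$. Let $V_i$ be the value of $i^h0^N$. For large $h$ we have $-V_0=\sum_{i\ge1}b_iV_i$ with all $b_i>0$. By Dirichlet's theorem, for every large $q$ there are integers $1\le J\le q$ and $K_i\ge0$ with $|Jb_i-K_i|=O(q^{-1/s})$. Concatenate $J$ copies of $0^h0^N$ and $K_i$ copies of $i^h0^N$. The resulting word has length $O(q)$ and $\Phi=O(q^{-1/s})$.

\emph{Case 2: for every $k$ there are $u,v$ with $\eta:=|\mathcal I_k(u,v)|>0$.} Then $\eta\to0$ as $k\to\infty$, and $k=O(L)$ with $L=\log(1/\eta)$. After truncation we may assume $|u|,|v|=O(L)$ and $|\mathcal I_k(u,v)|\asymp\eta$. Choose $N=O(L)$ with $e^{-\beta N}\le\eta^{s+2}$. Put $X=u0^kv0^N$ and $X'=u0^Nv0^k$. Then
\[
e:=\Psi(X)-\Psi(X')=\mathcal I_k(u,v)-\mathcal I_N(u,v),\qquad|e|\asymp\eta.
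\]
Let $h=\lceil C_1L\rceil$. Let $V_0$ be the value of $W_0=X0^NX'0^h0^N$, and let $V_i$ be the value of $W_i=i^h0^N$ for $i\ge1$. Then $V_i=h\Phi(i)+O(L)$ for all $i$, with a constant independent of $C_1$. For large $C_1$ it follows that $-V_0=\sum b_iV_i$ with $b_i\asymp1$, and that $V_1,\dots,V_s$ span a lattice of covolume $\asymp L^s$ whose nonzero vectors have length $\gtrsim L$.

Apply Minkowski's convex body theorem in $\Z^{s+1}$. It gives a nonzero $(J,K_1,\dots,K_s)$ with $|J|\le CL^s\eta^{1/4-s}$ such that
\[
y=JV_0+\sum K_iV_i
\]
has component at most $\eta^{3/4}$ along $e$ and at most $\eta$ orthogonal to $e$. Since $y$ is small, $J\ne0$, and we may assume $J>0$. Then $0\le K_i\le CJ$. Concatenate $J$ copies of $W_0$ and $K_i$ copies of $W_i$. This word has length $O(JL)$, and $\Phi=y+O(\eta)$ by \eqref{eq:add}.

If $J|e|<\eta^{3/4}$, then $J=O(\eta^{-1/4})$, so $|w|\,|\Phi(w)|^s=O(L\eta^{(3s-1)/4})$. Suppose instead that $J|e|\ge\eta^{3/4}$. In each copy of $W_0$ we may add $e$ to the value by replacing $X'$ with $X$, or subtract $e$ by the opposite replacement. At most $J$ such changes achieve $\Phi(w)=O(\eta)$, and then $|w|\,|\Phi(w)|^s=O(L^{s+1}\eta^{1/4})$. In both cases the product and $\Phi(w)$ tend to zero with $\eta$.
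\end{proof}

We return to the setting of Section~\ref{sec:loops}. Let $\cS$ be a set of circuits closed under concatenation. A \emph{weight} on $\cS$ assigns a vector $\varphi(w,\omega)\in\R^t$ to each $w\in\cS$ and each $\omega$ beginning with $w$, with two properties.
\begin{itemize}
\item If $w$ has $k$ loops, then $\varphi(ww',\omega)=\varphi(w,\omega)+\varphi(w',\sigma^k\omega)$.
\item There are $C,\beta>0$ such that $|\varphi(w,\omega)-\varphi(w,\omega')|\le Ce^{-\beta j}$ whenever $\omega$ and $\omega'$ share $j\ge0$ further loops on each side of $w$.
\end{itemize}
Put $\Phi(w)=\varphi(w,w^\infty)$. Then $\Phi(w^k)=k\Phi(w)$ and
\begin{equation}\label{eq:quasi}
\Bigl|\Phi(w_1\cdots w_J)-\sum\Phi(w_i)\Bigr|\le C_*J.
\end{equation}

\begin{proposition}\label{prop:select}
Assume the following.
\begin{enumerate}
\item[(i)] For some $x\in G$, the set $\cS$ contains arbitrarily long initial circuits $g$ of $\iota(x)$, and $\Phi(g)=o(|g|)$ along them.
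\item[(ii)] Every linear functional that is nonnegative on $\Phi(\cS)$ vanishes on $\Phi(\cS)$.
\end{enumerate}
Then there are $C>0$ and arbitrarily long $w\in\cS$ such that $p_w$ is an $\eps$-approximation and $|\Phi(w)|\le C|w|^{-1/t}$.
\end{proposition}

\begin{proof}
Let $W$ be the span of $\Phi(\cS)$ and let $s\le t$ be its dimension. If $s=0$, the circuits $g$ will do. Otherwise, (ii) implies that the convex cone generated by $\Phi(\cS)$ is $W$. Let $z_0,\dots,z_s$ be the vertices of a simplex in $W$ with $0$ in its interior. Write each $z_i$ as a finite sum $\sum_jt_{ij}\Phi(u_j)$ with $t_{ij}\ge0$ and $u_j\in\cS$. Choose $k=k(g)$ with $1+|\Phi(g)|=o(k)$ and $k=o(|g|)$, and put
\[
v_i=g\,u_1^{\lfloor kt_{i1}\rfloor}u_2^{\lfloor kt_{i2}\rfloor}\cdots.
\]
By \eqref{eq:quasi}, $\Phi(v_i)/k\to z_i$. Fix $g$ so long that $0$ is interior to the convex hull of the $\Phi(v_i)$ in $W$, and that $\mu_{p_w}$ is $\eps$-close to $\mu$ for every concatenation $w$ of the $v_i$. The latter is possible because the orbit of $x$ equidistributes and $|v_i|/|g|\to1$.

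Substituting $v_i$ for $i$ maps $\{0,\dots,s\}^\Z$ into $\Omega$. The weight of the central circuit, projected onto $W$, is a H\"older function on $\{0,\dots,s\}^\Z$ whose periodic sums are given by $\Phi$. Apply Lemma~\ref{lem:dirichlet}.
\end{proof}

\subsection{Approximation of one exponent}
We prove Theorem~\ref{thm:one}. Call a function on $\Omega$ \emph{H\"older} if, for some $\beta>0$ and all $k\ge0$, it varies by $O(e^{-\beta k})$ when the loops with indices $|j|\le k$ are fixed. By \eqref{eq:close}, the function
\[
\varphi(\omega)=\sum_{i\le l}c_id_i^{-1}\log|\det B(\omega)^i|
\]
is H\"older. Its Birkhoff sums define a weight on the set of all circuits, and $\Phi(w)=|w|\,\cE_c(p_w)$ by \eqref{eq:eigen}. Condition (i) holds by \eqref{eq:generic}. Since $|\varphi|\le C\tau$, it also follows that $\int\varphi\,d\nu=0$.

If $\Phi$ takes both signs or vanishes identically, Proposition~\ref{prop:select} with $t=1$ proves the theorem. Otherwise we may assume $\Phi\ge0$, after replacing $c$ by $-c$ if necessary. The next lemma then completes the proof.

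\begin{lemma}\label{lem:short}
If $\Phi\ge0$, there are circuits with $|w|\to\infty$, $\mu_{p_w}\to\mu$ and $|w|\Phi(w)\to0$.
\end{lemma}

\begin{proof}
We begin with the standard lemmas of Sinai and Ma\~n\'e. The function
\[
u_1(\omega)=\sum_{j\ge0}\bigl(\varphi(\sigma^j\omega)-\varphi(\sigma^j[o,\omega])\bigr)
\]
is bounded and H\"older, and $\varphi^+=\varphi-u_1+u_1\circ\sigma$ depends only on the future. All Birkhoff sums of $\varphi^+$ are at least $-C$, because each is within $C$ of a periodic sum. Let $u_2(\omega)$ be the infimum of $\sum_{j<k}\varphi^+(\sigma^j\omega')$ over all $k\ge0$ and all $\omega'$ such that $\sigma^k\omega'$ has the future of $\omega$. This function is bounded and H\"older, and $\psi=\varphi^++u_2-u_2\circ\sigma\ge0$. Thus $\psi$ is H\"older, say with exponent $\beta$, has periodic sums $\Phi$, and vanishes $\nu$-almost everywhere.

Choose $Y\subset\Omega$ with $\nu(Y)\ge0.9$ such that $\psi$ vanishes along the orbits of its points. We also require that, uniformly on $Y$, the Birkhoff averages of $\tau$ converge and the orbit of $\pi\omega$ equidistributes. For large $k$, let $R$ be the first return map of $\sigma^{2k}$ to $Y$. Let $\ell(\omega)$ be the length of the circuit read from $\omega$ to $R\omega$. By Kac's lemma, $\int_Y\ell\,d\nu\le2k\bar\tau$.

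Form a directed graph whose vertices are the cylinders $y(\omega)=[\omega_{-k}\dots\omega_{k-1}]$. Each $\omega\in Y$ gives an edge from $y(\omega)$ to $y(R\omega)$, of length $\ell(\omega)$. Put $\Lambda=e^{\beta k/4}$ and $T=100\Lambda k\bar\tau$. We claim that there is a cycle of length at most $T$.

The partition according to $\omega_0$ has finite entropy, since $\bar\tau<\infty$ and there are at most $C^n$ loops of length $n$. By the Shannon--McMillan theorem, for large $k$ there is $Y'\subset Y\cap\sigma^{-2k}Y$ with $\nu(Y')\ge1/2$ on which
\[
\nu([\omega_{-k}\dots\omega_{3k-1}])\le\Lambda\,\nu(y(\omega))\,\nu(y(R\omega)),\qquad\ell(\omega)\le T/4.
\]
Let $n(y,z)$ be the measure of the set of $\omega\in Y'$ giving an edge from $y$ to $z$. Then $n(y,z)\le\Lambda\nu(y)\nu(z)$. Let $\mathcal D(y,z)\in(0,\infty]$ be the least length of a nonempty path from $y$ to $z$, and put
\[
\mathcal P(y)=\sum_z\nu(z)\min\{\mathcal D(y,z),T/2\}.
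\]
Along an edge $y\to y'$ of length $\ell$, each of these minima decreases by at most $\ell$. It increases by at least $T/4$ if $n(y,z)>0$ and $\mathcal D(y',z)\ge T/2$. Since $R$ preserves $\nu|_Y$, integrating $\mathcal P(y(R\omega))-\mathcal P(y(\omega))$ gives
\[
2k\bar\tau\ge\frac T{4\Lambda}\sum_y\frac1{\nu(y)}\sum_{y',z}n(y,y')\,n(y,z)\,1_{\{\mathcal D(y',z)\ge T/2\}}.
\]
If the claim fails, then $\mathcal D(y',z)+\mathcal D(z,y')>T$ for all $y',z$. By symmetry and the Cauchy--Schwarz inequality, the right-hand side is then at least
\[
\frac T{8\Lambda}\sum_y\frac{(\sum_zn(y,z))^2}{\nu(y)}\ge\frac T{32\Lambda}>2k\bar\tau.
\]
This contradiction proves the claim.

Let $w$ be the concatenation of the circuits along such a cycle. In $w^\infty$, each of them is surrounded by the same $k$ loops on each side as in the point of $Y$ it came from. Hence $\Phi(w)=O(Te^{-\beta k})$. Moreover, $2k\le|w|\le T$ and $T^2e^{-\beta k}\to0$. Finally, $\mu_{p_w}\to\mu$ by the choice of $Y$.
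\end{proof}

\subsection{Multiple exponents}
From now on $\mu$ has local product structure. Determinants do not control the individual eigenvalues in a block of dimension greater than one. We shall show that on a suitable semigroup of circuits their logarithmic moduli are nevertheless given by a weight.

We use the following theorem of Ledrappier \cite{Led86} (see also \cite{AV10}). Let $\bar f$ be an invertible measure-preserving map of a Lebesgue probability space. Let $\mathcal B$ be a $\sigma$-algebra with $\bar f^{-1}\mathcal B\subset\mathcal B$ whose iterates generate. Consider a $\mathcal B$-measurable cocycle of invertible matrices such that the logarithms of the norms of the matrices and of their inverses are integrable. If all its exponents coincide, then every equivariant measurable family of probability measures on projective space is $\mathcal B$-measurable modulo null sets.

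Let $\mathcal F_x$ be the product of the manifolds of complete flags of $E^1_x,\dots,E^l_x$. By compactness of the fibers, there is a measurable family of probability measures $\fm_x$ on $\mathcal F_x$ with $\hat A(x)_*\fm_x=\fm_{fx}$ almost everywhere.

\begin{lemma}\label{lem:invariance}
There is an invariant set $\mathcal X\subset\Reg$ of full measure on which $\fm$ is invariant under $\hat A$, $\cH^s$ and $\cH^u$.
\end{lemma}

\begin{proof}
Let $Y=\{x\in\Reg:x^+=z^+\text{ for some }z\in G_0\}$. Choose such a point $z(x)\in G_0$ as a Borel function of $x^+$. Let $\bar f=f^{n(x)}$ be the first return map to $Y$. Note that $n(x)$ depends only on $x^+$. Identify $E_x$ with $\R^r$ by means of $P(z(x))^{-1}\cH^s_{x,z(x)}$. The return cocycle of $\hat A$ becomes
\[
P(z(\bar fx))^{-1}\,\cH^s_{f^nz(x),z(\bar fx)}\,\hat A^n(z(x))\,P(z(x)),\qquad n=n(x),
\]
which depends only on $x^+$. By \eqref{eq:chart} and Lemma~\ref{lem:reghol}, its norm and that of its inverse are at most $e^{Cn(x)}$, and $n$ is integrable. Its exponents vanish, by \eqref{eq:zero} and recurrence to a set where the identification and its inverse are bounded.

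The Pl\"ucker embedding places the product of the flag manifolds equivariantly in the projective space of $\bigotimes_{i\le l}\bigotimes_{k\le d_i}\bigwedge^k\R^{d_i}$, where the exponents also vanish. By Ledrappier's theorem, $\fm_x$ depends only on $x^+$ in these coordinates, on a subset of $Y$ of full measure. This is invariance under $\cH^s$. Points with the same future enter $Y$ at the same times, so equivariance extends it to a set of full measure in $M$. Reversing time gives invariance under $\cH^u$.
\end{proof}

By local product structure, the support of $\mu$ is the subshift of finite type defined by the transitions of positive measure. We replace $M$ by this support. Let $w$ be an admissible word that begins with the symbol $i$ and may be followed by $i$. For $x,x'\in[i]$ put
\[
\mathcal J_w(x,x')=\dots x_{-2}x_{-1}.w\,x'_0x'_1\dots.
\]
If a set of futures is null, so is the set of $x'^+$ for which $wx'^+$ belongs to it. This follows from the product structure, since the pasts ending in $w$ have positive measure. Fubini's theorem now gives:
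\begin{itemize}
\item[$(**)$] If $\mu(Z)=0$, then $\mathcal J_w(x,x')\notin Z$ for almost every pair $(x,x')$, and $\mathcal J_w(x,x)\notin Z$ for almost every $x$.
\end{itemize}
We may therefore choose the point $a$ of Section~\ref{sec:loops} so that $a$ and all the points $\mathcal J_w(a,a)$ lie in $\mathcal X$.

Let $\fm$ be the pullback of $\fm_a$ by $P(a)$, and let $\Gamma$ be its stabilizer in $\prod_{i\le l}GL(d_i,\R)$. This closed group does not depend on $m$.

\begin{lemma}\label{lem:character}
There are an open normal subgroup $\Gamma_0\subset\Gamma$ of finite index and a homomorphism $\chi:\Gamma_0\to\R^r$ such that the coordinates of $\chi(g)$ are, in some order, the logarithms of the moduli of the eigenvalues of $g$.
\end{lemma}

\begin{proof}
Suppose a linear group preserves a probability measure on the complete flags of a space $V$. Then it preserves one on $\mathbb P(V)$. By Furstenberg's lemma \cite[Section 3.2]{Zim84}, either it preserves a conformal structure, or a subgroup of finite index preserves a proper subspace $V'\neq0$. In the second case, flags of $V$ induce flags of $V'$ and of $V/V'$, so the subgroup preserves measures on both. By induction, a subgroup of finite index preserves a filtration of $V$ and acts conformally on the successive quotients.

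Apply this to each $\R^{d_i}$. The stabilizer in $\Gamma$ of the resulting filtrations and conformal structures is closed and has finite index. Let $\Gamma_0$ be its normal core, and let $\chi$ list the logarithms of the dilation factors with multiplicity.
\end{proof}

Put $h(\omega)=H^s_{[o,\omega],\omega}H^u_{o,[o,\omega]}$ and
\[
\bar B(\omega)=h(\sigma\omega)^{-1}B(\omega)h(\omega),\qquad\bar H_{\omega,\omega'}=h(\omega')^{-1}H_{\omega,\omega'}h(\omega).
\]

\begin{lemma}\label{lem:group}
The maps $\bar B$, $\bar H^s$ and $\bar H^u$ take values in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Omega_o$ consist of the sequences $\dots o_{-2}o_{-1}v.w\,o_0o_1\dots$, where $v$ and $w$ are circuits or empty. If $\omega\in\Omega_o$, then $[o,\omega]\in\Omega_o$, and $\pi\omega\in\mathcal X$ by the choice of $a$. By Lemma~\ref{lem:reghol}, $Q(\omega)h(\omega)$ is the composition of $Q(o)=P(a)|_{\R^r}$ with two holonomies between points of $\mathcal X$. It therefore maps $\fm$ to $\fm_{\pi\omega}$. By Lemma~\ref{lem:invariance}, $\bar B(\omega)\in\Gamma$ when $\omega,\sigma\omega\in\Omega_o$, and $\bar H_{\omega,\omega'}\in\Gamma$ when $\omega,\omega'\in\Omega_o$. Such points and pairs are dense in the respective domains. The maps are continuous by \eqref{eq:close} and Lemma~\ref{lem:hol}, and $\Gamma$ is closed.
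\end{proof}

\subsection{Conclusion of the proof}
We now prove Theorem~\ref{thm:all}. Let $\omega$ and $\omega'$ begin with a circuit $w$ of $k$ loops. By \eqref{eq:compare} and Lemmas~\ref{lem:hol} and~\ref{lem:group},
\[
\bar B^k(\omega')=g_1\bar B^k(\omega)g_2,\qquad g_i\in\Gamma,\quad\norm{g_i-\Id}\le C\rho^{1/2}.
\]
If $\omega,\omega'$ share $j$ further loops on each side of $w$, then also $\norm{g_i-\Id}\le Ce^{-\kappa j/2}$. Fix $m$ so large that $g_1$ and $g_2$ always lie in $\Gamma_0$. Then the class $q(w)$ of $\bar B^k(\omega)$ in the finite group $\Gamma/\Gamma_0$ depends only on $w$, and $q(ww')=q(w')q(w)$. Put
\[
\cS=\{w:q(w)=1\},\qquad\varphi(w,\omega)=\chi(\bar B^k(\omega)).
\]
Since $|\chi(g)|\le C\norm{g-\Id}$ near the identity, $\varphi$ is a weight on $\cS$ with values in $\R^r$. The coordinates of $\Phi(w)$ are the numbers \eqref{eq:eigen}, in some order. It remains to check the hypotheses of Proposition~\ref{prop:select}.

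The map $(\omega,g)\mapsto(\sigma\omega,q(\omega_0)g)$ preserves the product of $\nu$ with counting measure on $\Gamma/\Gamma_0$. By Poincar\'e recurrence, almost every $\omega$ has infinitely many initial circuits in $\cS$. Together with \eqref{eq:generic}, this gives (i).

Suppose (ii) fails. Then there are a functional $\ell$ of norm one and $w\in\cS$ such that $\ell\Phi\ge0$ on $\cS$ and $\ell\Phi(w)>0$. Replacing $w$ by a power, we may assume $\ell\Phi(w)\ge2C_*+1$.

We first show that $w$ occurs inside typical orbit segments returning to $G$. By $(**)$, for almost every $(x,x')\in G\times G$ the three points $x$, $x'$ and $y=\mathcal J_w(x,x')$ visit $G$ and $U$ with the correct frequencies in both time directions. The points $f^{|w|}y$ and $x'$ have the same future, so they eventually visit $U$ at the same times. Since $\mu(G)>\mu(U)/2$, they visit $G$ simultaneously at some positive time. Likewise, $y$ and $x$ visit $G$ simultaneously at some negative time. There are only countably many circuits. So, using $(**)$ again, we find circuits $v,v'$ such that
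\[
Z=\{z\in G:\ z\text{ begins with the symbols of }vwv'\text{ and }f^{|vwv'|}z\in G\}
\]
has positive measure.

Take a typical $z\in Z$. There is $b>0$ such that, for all large $n$, its orbit visits $Z$ at $bn$ or more times $t_0<t_1<\dots\le n$ with gaps of at least $|vwv'|$. Between $t_i$ and $t_{i+1}$ it reads the symbols of $vwv'u_i$, where $u_i$ is a circuit or empty. Consider the circuits
\[
(wv'u_0v)(wv'u_1v)\cdots(wv'u_{i-1}v).
\]
By the pigeonhole principle, $q$ takes the same value on them for $J+1\ge b'n$ values of $i$, where $b'>0$ does not depend on $n$. Let $i_0$ and $i_1$ be the least and the greatest of these values. The factors with indices from $i_0$ to $i_1-1$ form a circuit
\[
W=wU_1wU_2\cdots wU_J\qquad\text{with all }U_j\in\cS.
\]
By \eqref{eq:quasi}, $\ell\Phi(W)\ge J(\ell\Phi(w)-2C_*)\ge J\ge b'n-1$. On the other hand, $p_W$ lies on the periodic orbit obtained by repeating the symbols of $z$ between the times $t_{i_0}$ and $t_{i_1}$. So \eqref{eq:generic} gives $\Phi(W)=o(n)$. This contradiction proves (ii).

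Proposition~\ref{prop:select} with $t=r$ now provides arbitrarily long circuits $w$ such that $p_w$ is an $\eps$-approximation and $|\Phi(w)|\le C|w|^{-1/r}$. By \eqref{eq:eigen}, with $n=|w|$,
\[
\max_{j\le r}|\gamma_j(p_w)-\gamma_j(\mu)|\le Cn^{-1-1/r}.
\]
This proves Theorem~\ref{thm:all}. \qed

\end{document}
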